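\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rips}{\mathcal R}
\newcommand{\srips}{\mathcal{SR}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Approximating Subdivision-Rips in Density]{Approximating the Subdivision-Rips Bifiltration in Density: A Threshold at Dimension Three}
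\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subdivision-Rips bifiltration $\srips(X)$ is robust to outliers, but its homology can have exponential size, even for planar $X$. Its known sparse approximations distort the scale by a factor $1+\eps$, at a cost exponential in a power of $1/\eps$. We determine when an error in the density parameter removes this cost. For $X\subset\R^3$, fixed $j$ and fixed $\delta>0$, we approximate $H_j\srips(X)$ in polynomial time with density error $1+\delta$ and no error in scale. If a scale error $1+\eps$ is also allowed, the size drops to $\eps^{-O(1)}|X|$. In $\R^4$, both statements fail exponentially. In every $\R^d$, a sufficiently large constant density error suffices for polynomial size, while for doubling metrics no constant does.
\end{abstract}

\maketitle

\section{Introduction}
Sheehy's \emph{subdivision-Rips bifiltration} $\srips(X)$ \cite{sheehy12} has two parameters, a density $k$ and a scale $r$. The sparse approximations of Lesnick and McCabe \cite{LMsparse} and of Alonso \cite{alonso} preserve $k$ and perturb $r$. The goal of this paper is to find out what can be gained by perturbing $k$.

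\subsection{Context}
Let $X$ be a metric space with $n$ points. The complex $\srips(X)_{k,r}$ is the order complex of the subsets of $X$ with at least $k$ points and diameter at most $2r$. Blumberg and Lesnick \cite{BL} proved that, with $k$ normalized by $n$, this construction is $1$-Lipschitz from the Gromov--Prohorov distance to the homotopy interleaving distance. This is the sense in which it is robust to outliers.

The difficulty is its size. Lesnick and McCabe \cite{LMnerve} showed that exact models can have exponentially many vertices, already for $X\subset\R^2$. For arbitrary metrics, skeleta of polynomial size can be had at the price of a factor $\sqrt2$ in scale \cite{HS,LMnerve}, and no smaller factor will do \cite{LMnerve}. For doubling metrics, the factor $1+\eps$ is attained in \cite{LMsparse} with $j$-skeleton of size $O(n^{j+2})$, and in \cite{alonso} with size $O(n)$.

As stressed in \cite{LMsparse}, the hidden constant is exponentially large, and this stands in the way of computation. If $k$ must be preserved, the problem cannot be avoided. The vertices of a regular $2m$-gon have $2^m$ subsets of size $m$ with no antipodal pair. These remain isolated in $\srips(X)_{m,r}$ while $r$ grows by a factor $1+\Theta(m^{-2})$, which forces size $2^{\Omega(\eps^{-1/2})}$.

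However, these classes all merge when $k$ drops from $m$ to $m-1$. The interleavings in the robustness theorem shift both parameters, so they do not see this example. One should therefore ask whether the exponential behavior of $\srips(X)$ survives a small error in $k$.

\subsection{Contributions}
The answer depends on the dimension. We call a bipersistence module a \emph{$(\lambda,c)$-approximation} of another if the two are interleaved with shift $(k,r)\mapsto(k/\lambda,cr)$. The \emph{size} of a module is the number of generators and relations in a minimal presentation. Homology is taken over an arbitrary field. Our main result is as follows.

\begin{theorem}\label{Thm:R3}
For each $j\ge0$ and $\delta>0$, there is a constant $C$ such that for every set $X\subset\R^3$ of $n\ge2$ points, $H_j\srips(X)$ has
\begin{itemize}
\item[(i)] a $(1+\delta,1)$-approximation of size at most $n^C$, and
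\item[(ii)] for each $\eps\in(0,1]$, a $(1+\delta,1+\eps)$-approximation of size at most $(2/\eps)^Cn$.
\end{itemize}
Presentations of both can be computed in time polynomial in the input length and $1/\eps$.
\end{theorem}

Part (i) involves no error in scale. Part (ii) has the linear size of \cite{alonso}, with a constant that is polynomial in $1/\eps$. Neither part extends to dimension four.

\begin{theorem}\label{Thm:R4}
There are a constant $\delta>0$ and arbitrarily large sets $X\subset\R^4$ such that, with $n=|X|$, every $(1+\delta,1+n^{-6})$-approximation of $H_0\srips(X)$ has size $2^{\Omega(n)}$.
\end{theorem}

These two theorems give a dichotomy for the standard interleaving distance $d_I$ on normalized modules (\cref{Sec:Interleavings}), the distance in which robustness of homology is measured.

\begin{corollary}\label{Cor:Standard}
If $d\le3$, then for each fixed $j$ and $\delta>0$, one can compute in polynomial time a module within $d_I$-distance $\delta$ of the normalized module $H_j\srips(X)$, for any finite $X\subset\R^d$. If $d\ge4$, then for $j=0$ and some $\delta>0$, such a module has worst-case size $2^{\Omega(|X|)}$.
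\end{corollary}

In higher dimensions, a large enough constant error in density still suffices.

\begin{theorem}\label{Thm:Rd}
Fix $d$. Every set $X\subset\R^d$ of $n\ge2$ points has a flag bifiltration $\cK^\circ(X)$ with $n^{O(d^2)}$ vertices such that, for each $j$, the module $H_j\cK^\circ(X)$ is a $(\lambda,1)$-approximation of $H_j\srips(X)$, where $\lambda$ depends only on $d$ and $j$. Each fixed skeleton of $\cK^\circ(X)$ can be computed in polynomial time.
\end{theorem}

This is false for doubling metrics. Moreover, the $\sqrt2$ barrier of \cite{LMnerve} for arbitrary metrics withstands very large errors in density.

\begin{theorem}\label{Thm:Metric}
There is a constant $C$ such that for every even $N\ge C$ and every $\lambda\ge1$, there are metric spaces $X$ and $X'$, each with at most $(2\lambda)^CN$ points, with the following properties:
\begin{itemize}
\item[(i)] For $c<\sqrt2$, every $(\lambda,c)$-approximation of $H_0\srips(X)$ has size at least $2^{N/3}$.
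\item[(ii)] $X'$ has doubling dimension at most $C$, and every $\bigl(\lambda,1+\frac1{3|X'|}\bigr)$-approximation of $H_2\srips(X')$ has size at least $2^{N/3}$.
\end{itemize}
\end{theorem}

Thus the lower bounds are exponential for every constant $\lambda$, and remain superpolynomial when $\lambda$ is a small power of the number of points.

Our upper bounds have two limitations. They concern homology in a fixed degree, whereas \cite{LMsparse,alonso} give homotopy interleavings. Also, the exponent in \cref{Thm:R3} is large, and we make no claim that the algorithm is practical as it stands.

\subsection{Proof Strategy}
The main step toward \cref{Thm:R3} is a separator theorem for Rips simplices in $\R^3$ (\cref{Lem:Separator}). Apart from a small fraction of its points, any simplex lies in a union of boundedly many regions of bounded complexity, such that points of different regions are always adjacent. Each region either contains only mutually adjacent points or holds a small fraction of the simplex. There are polynomially many such configurations. Within one of them, every simplex can be deformed to a face of a fixed simplex by replacing its points one region at a time, and this costs little density (\cref{Lem:Contract}). The configurations therefore give an approximately good cover, and we pass to its nerve.

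For \cref{Thm:Rd}, we use cuttings to shrink any bounded family of simplices to simplices of bounded complexity. For the lower bounds, we encode an expander code in the non-edges of a Rips complex. The codewords give exponentially many large simplices, and one cannot move between two of them without giving up a constant fraction of the points.

\subsection{Related Work}
Sparse filtrations go back to Sheehy \cite{sheehy13}. Kolbe and Mayr \cite{KM} approximate the normalized module $H_j\srips(X)$ in $d_I$ by subsampling, assuming bounds on the doubling dimension and on the diameter. \cref{Cor:Standard} says that in $\R^d$, polynomial size is possible without a diameter bound exactly when $d\le3$. McCabe \cite{mccabe} proves exponential lower bounds for approximations of the Rips filtration itself. Those bounds count simplices of all dimensions, while ours hold in a fixed degree.

The closest precedent for our threshold is the work of Bonamy et al.\ \cite{bonamy}, who showed that maximum clique has an approximation scheme for unit ball graphs in $\R^3$ and is hard to approximate in $\R^4$. This is the problem of deciding where $\srips(X)$ is empty. We use their theorem on odd cycles, and adapt their embedding of $2$-subdivisions in $\R^4$.

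Several other tools are borrowed. Random sampling was applied to intersections of unit balls by Clarkson and Shor \cite{CS}, and combined with planar separators by Mustafa, Raman and Ray \cite{MRR}, among others. Approximate nerve theorems are due to Govc and Skraba \cite{GS} and to Cavanna and Sheehy \cite{CavS}. Estimating homology by a nested pair of complexes follows Chazal and Oudot \cite{CO}. \cref{Lem:Shrink} is a variant of the homogeneous pair theorem of Alon et al.\ \cite{APPRS}. Our lower bounds use the constraint graphs of Feige et al.\ \cite{FGLSS} and the randomized products of Berman and Schnitger \cite{BS}; Hirahara and Ohsaka \cite{HO} use related products for clique reconfiguration.

\subsection{Outline}
\cref{Sec:Prelim} collects background. We prove the size bounds of \cref{Thm:R3} in \cref{Sec:R3}, the approximation statement of \cref{Thm:Rd} in \cref{Sec:Rd}, and the lower bounds in \cref{Sec:Lower}. \cref{Sec:Computation} gives the algorithms and deduces \cref{Cor:Standard}.

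\section{Preliminaries}\label{Sec:Prelim}

\subsection{Subdivision Bifiltrations}
The Rips complex $\rips(X)_r$ consists of the non-empty subsets of $X$ of diameter at most $2r$. It is a flag complex. Two vertices of a flag complex are \emph{far} if they do not span an edge, and the far pairs are the edges of its \emph{far graph}.

For a finite complex $K$ and real $k>0$, let $\cS(K)_k$ be the order complex of the simplices of $K$ with at least $k$ vertices. We set $\srips(X)_{k,r}=\cS(\rips(X)_r)_k$, indexed by $(0,\infty)^{\mathrm{op}}\times[0,\infty)$.

We use two other models. Identify $|K|$ with the space of probability measures whose support is a simplex of $K$, and let
\[\cM(K)_k=\{\mu\in|K| : \mu(x)\le1/k\text{ for every vertex }x\}.\]
Let $\cK(K)_k$ be the complex whose vertices are the simplices of $K$ with at least $k$ vertices, and whose simplices are the families with union in $K$. Both spaces contain $\cS(K)_k$, naturally in $K$ and $k$.

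\begin{lemma}\label{Lem:Models}
The inclusions of $\cS(K)_k$ into $\cM(K)_k$ and $\cK(K)_k$ are homotopy equivalences.
\end{lemma}
\begin{proof}
Cover each of the three spaces by applying the same construction to the closed simplices $\sigma$ of $K$. Intersections of cover elements correspond to intersections of simplices. If $|\sigma|<k$, all three pieces are empty. Otherwise they are a cone, a convex set and a simplex, respectively. Now apply the nerve theorem.
\end{proof}

\subsection{Interleavings and Size}\label{Sec:Interleavings}
A \emph{module} is a functor from $(0,\infty)^{\mathrm{op}}\times[0,\infty)$ to vector spaces over a field $\F$. For $\lambda,c\ge1$, a \emph{$(\lambda,c)$-interleaving} between $M$ and $M'$ is a pair of natural maps $M_{k,r}\to M'_{k/\lambda,cr}$ and $M'_{k,r}\to M_{k/\lambda,cr}$ whose two composites are structure maps. When interleavings are composed, their parameters multiply. A module has size at least the dimension of any of its vector spaces, so
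\begin{equation}\label{Eq:Rank}
\operatorname{size}(M')\ \ge\ \operatorname{rank}\bigl(M_{k,r}\to M_{k/\lambda^2,c^2r}\bigr)
\end{equation}
for every $(\lambda,c)$-approximation $M'$ of $M$.

The normalization of a module associated to $n$ points replaces $k$ by $k/n$. In unnormalized coordinates, $d_I$ is the infimum of the $\delta$ for which there is an interleaving with shift $(k,r)\mapsto(k-\delta n,r+\delta)$. As in \cite{BL}, maps are required only where the shifted index exists.

We call $M$ \emph{$\lambda$-trivial} if all maps $M_{k,r}\to M_{k/\lambda,r}$ vanish. The next lemma is standard; compare \cite{BaL}.

\begin{lemma}\label{Lem:Trivial}
If $\phi\colon M\to M'$ has $\lambda$-trivial kernel and cokernel, then $M$ and $M'$ are $(\lambda^2,1)$-interleaved.
\end{lemma}
\begin{proof}
In one direction, use $\phi$ followed by a structure map. In the other, send $y\in M'_{k,r}$ to $M'_{k/\lambda,r}$, lift it to $M_{k/\lambda,r}$, and send the lift to $M_{k/\lambda^2,r}$. The result does not depend on the lift.
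\end{proof}

\begin{lemma}\label{Lem:Size}
The kernel, image and cokernel of a morphism $M\to M'$ of finitely presented modules have size $O(\operatorname{size}M+\operatorname{size}M')$.
\end{lemma}
\begin{proof}
This is clear for the cokernel. With two parameters, a minimal free resolution has the form $0\to F_2\to F_1\to F_0$, so the total Betti number lies between the size and twice the size. In a short exact sequence, the total Betti number of each term is at most the sum of the other two, by the long exact sequence of $\operatorname{Tor}$. This gives the bound for the image, and then for the kernel.
\end{proof}

\subsection{Approximate Nerves}
Let $(W_v)$ be a finite family of compact polyhedra in a Euclidean space, with union $W$ and nerve $\cN$. Write $W_I=\bigcap_{v\in I}W_v$. The following form of the approximate nerve theorem \cite{GS,CavS} is the one we need.

\begin{lemma}\label{Lem:Nerve}
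There is a map $f\colon H_j(W)\to H_j(\cN)$, natural with respect to termwise inclusions of families. Suppose that $W^0_v\subset\dots\subset W^{j+1}_v$ for all $v$, and that $W^p_I\hookrightarrow W^{p+1}_I$ is null-homotopic whenever $p\le j$, $|I|\le j+1$ and $W^p_I\ne\emptyset$. Then
\begin{itemize}
\item[(a)] the kernel of $f^0$ maps to zero in $H_j(W^{j+1})$, and
\item[(b)] the image of $H_j(\cN^0)\to H_j(\cN^{j+1})$ lies in the image of $f^{j+1}$.
\end{itemize}
\end{lemma}
\begin{proof}
The total complex of the Mayer--Vietoris double complex $\bigoplus_{I\in\cN}S_*(W_I)$ of singular chains computes $H_*(W)$. The augmentations map it onto $C_*(\cN)$, and this defines $f$. If $Z$ is the kernel of the surjection, we have a natural exact sequence
\[H_j(Z)\to H_j(W)\xrightarrow{f}H_j(\cN)\to H_{j-1}(Z).\]
Filter $Z$ by $u=|I|-1$. The $u$th quotient has homology $\bigoplus_{|I|=u+1}\tilde H_{*-u}(W_I)$. Hence for $u\le j$, each map $Z^p\to Z^{p+1}$ takes a class represented in filtration $u$ to one represented in filtration $u-1$. Every class of degree at most $j$ is represented in filtration $j$, so it maps to zero in $Z^{j+1}$. Both statements now follow from the exact sequence.
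\end{proof}

\subsection{Semialgebraic Sets, Cuttings and Separators}
A set has \emph{complexity at most $s$} if it is a Boolean combination of at most $s$ polynomial inequalities of degree at most $s$. By quantifier elimination, a set defined by a first-order formula of bounded length, with arbitrary real parameters, has bounded complexity. For fixed $s$ and fixed ambient dimension, such sets cut out only $n^{O(1)}$ subsets of a set of $n\ge2$ points. See \cite{matousek} for background. We use four further results.

\begin{theorem}[Nets \cite{HW}]\label{Thm:Net}
For each $s$ there is a constant $C$ with the following property. For every finitely supported probability measure $\mu$ on $\R^3$ and every $m\ge2$, some set of at most $m$ points of $\supp\mu$ meets every set of complexity at most $s$ and measure greater than $C(\log m)/m$.
\end{theorem}

\begin{theorem}[Cuttings \cite{CF}]\label{Thm:Cutting}
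Given finitely many hyperplanes in $\R^d$, any bounded set can be covered by $O_d(1)$ closed $d$-simplices, the interior of each meeting at most half of the hyperplanes.
\end{theorem}

\begin{theorem}[Separators \cite{LT}]\label{Thm:LT}
For $\rho\ge1$, one can delete $O(m/\sqrt\rho)$ vertices from a planar graph with $m$ vertices so that every remaining component has at most $\rho$ vertices.
\end{theorem}

\begin{theorem}[Odd cycles {\cite[Theorem 2]{bonamy}}]\label{Thm:Odd}
For $X\subset\R^3$, no induced subgraph of the far graph of $\rips(X)_r$ is a disjoint union of two odd cycles.
\end{theorem}

\section{Proof of Theorem \ref{Thm:R3}}\label{Sec:R3}

\subsection{Splittings}
\begin{definition}\label{Def:Splitting}
A \emph{splitting} for a flag complex $K$ on $X$ is a tuple $\cP=(P_0,P_1,\dots)$ of disjoint subsets of $X$, called \emph{parts}, whose union $\overline\cP$ satisfies:
\begin{enumerate}
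\item every far pair in $\overline\cP$ is contained in one part $P_\ell$ with $\ell\ge1$;
\item the far graph induced on $\overline\cP$ is bipartite.
\end{enumerate}
A measure $\mu$ is \emph{$\eta$-adapted} to $\cP$ if $\mu(X\setminus\overline\cP)\le\eta$ and $\mu(P_\ell)\le\eta$ for all $\ell\ge1$.
\end{definition}

Condition (2) is needed only for the algorithm. A splitting for $K$ is also a splitting for every larger flag complex on $X$. The next lemma is the geometric core of the proof.

\begin{lemma}\label{Lem:Separator}
For each $\eta>0$ there is an $s$ with the following property. For every finite $S\subset\R^3$ and $r\ge0$, every $\mu\in|\rips(S)_r|$ is $\eta$-adapted to a splitting for $\rips(S)_r$ with at most $s$ parts, each the intersection of $S$ with a set of complexity at most $s$.
\end{lemma}

\begin{proof}
Let $\sigma=\supp\mu$. If $|\sigma|=1$, take the single part $P_0=\sigma$. Otherwise, rescale so that $2r=1$, and write $B(x)$ for the closed unit ball about $x$. Let $m$ be a large integer, to be chosen in terms of $\eta$, and let $s_0$ be an absolute constant specified below. By \cref{Thm:Net}, there is a set $T\subset\sigma$ with $2\le|T|\le m$ that meets every set of complexity at most $s_0$ and measure greater than $\gamma=O((\log m)/m)$.

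Let $Q=\bigcap_{t\in T}B(t)$, and let $o$ be the centroid of $\sigma$. Then $\sigma\subset Q$, and $\|x-o\|<1$ for all $x\in\sigma$. In particular, $Q$ is a convex body with $o$ in its interior.

\emph{Step 1: Dividing $\partial Q$ into sectors.}
For $t\in T$, the set $F_t=Q\cap\partial B(t)$ is an intersection of spherical caps, each smaller than a hemisphere, so it is spherically convex. Call $F_t$ a \emph{face} if it has interior in $\partial B(t)$. The faces cover $\partial Q$ and have disjoint connected interiors.

A circle lies on at most two unit spheres. So if $\partial B(t')$ contributes an arc to the boundary of a face $F_t$, then $F_{t'}$ is a face sharing that arc. Let $d_t$ be the number of such $t'$. The adjacency graph of the faces is planar, so $\sum_t d_t\le6m$.

Choose an interior point of each face $F_t$. In geodesic polar coordinates about this point, the boundary of $F_t$ is the lower envelope of $d_t$ continuous functions, any two of which agree at most twice. By the Davenport--Schinzel bound, it consists of at most $2d_t$ circular arcs. Cone each arc to the chosen point along geodesics. This covers $\partial Q$ by at most $12m$ closed \emph{sectors}. Each sector is the closure of its connected interior, the interiors are disjoint, and the complexity of a sector is bounded by an absolute constant.

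Call two sectors adjacent if they share an arc. This defines a planar graph. Non-adjacent sectors meet in a finite set, and a connected open subset of $\partial Q$ stays connected when finitely many points are removed. Hence the sectors meeting a connected open subset of $\partial Q$ span a connected subgraph.

\emph{Step 2: Separating the sectors.}
For a sector $\Delta$, let
\[\Delta^*=\{x\in\R^3 : \|x-q\|>1\text{ for some }q\in\Delta\}.\]
The complexity of $\Delta^*$ is bounded by an absolute constant, which we take as $s_0$. Since $\Delta\subset Q$, the set $\Delta^*$ misses $T$. Therefore $\mu(\Delta^*)\le\gamma$.

By \cref{Thm:LT}, we can delete $O(m^{3/4})$ sectors so that each remaining component has at most $m^{1/2}$ sectors. Give the deleted sectors the label $0$, and label the others by their component, using positive integers. Let $Y$ be the set of $x\in Q$ with $\|x-o\|<1$ that lie in $\Delta^*$ for no deleted sector $\Delta$. Then $\mu(Y)\ge1-O(m^{3/4}\gamma)$.

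\emph{Step 3: Defining the parts.}
For $x\in Y$, let $D(x)=\partial Q\setminus B(x)$. The ray from $o$ in a given direction leaves $Q$ outside $B(x)$ exactly when it leaves $B(x)$ in the interior of $Q$. So radial projection from $o$ is a homeomorphism from $D(x)$ to $\partial B(x)\cap\operatorname{int}Q$. The latter set is empty or an intersection of open caps smaller than a hemisphere. Thus $D(x)$ is empty or connected.

Let $P_0=\{x\in Y: D(x)=\emptyset\}$. If $x\in P_0$, then $Q\subset B(x)$, so $x$ is far from no point of $Y$.

To each $x\in Y\setminus P_0$ we assign two labels. The open set $D(x)$ meets no deleted sector, so by Step 1, all sectors that it meets have the same label $\ell(x)\ge1$. Next, let $q(x)$ be the point where the ray from $o$ through $x$ leaves $Q$, and let $\ell'(x)$ be the least label of a sector containing $q(x)$. If $x=o$, set $\ell'(x)=0$. The remaining parts are the level sets of the map
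\[x\longmapsto\{\ell(x),\ell'(x)\}.\]

Suppose that $x,y\in Y$ and $\|x-y\|>1$. The convex set $B(x)$ contains $o$ but not $y$, so it does not contain $q(y)$. Hence $q(y)\in D(x)$, which gives $\ell'(y)=\ell(x)$. By symmetry, $\ell'(x)=\ell(y)$. So $x$ and $y$ lie in the same part, and condition (1) holds.

A part other than $P_0$ is covered by the sets $\Delta^*$ for $\Delta$ in at most two components. Its measure is therefore at most $2m^{1/2}\gamma$. The number of parts and their complexity are bounded in terms of $m$.

Finally, intersect the parts with $S$. By (1) and \cref{Thm:Odd}, at most one part has a non-bipartite far graph, and we discard it. Since $m^{3/4}\gamma\to0$, the measure $\mu$ is $\eta$-adapted once $m$ is large enough.
\end{proof}

We write $\mathfrak P(S,r)$ for the set of all splittings of the form described in \cref{Lem:Separator}. For fixed $\eta$ and $|S|\ge2$, it has $|S|^{O(1)}$ elements.

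\subsection{Contracting the Adapted Measures}
Let $I$ be a non-empty finite family of splittings for a flag complex $K$, and let $Y_I=\bigcap_{\cP\in I}\overline\cP$. The \emph{atoms} of $I$ are the non-empty sets obtained by intersecting one part from each $\cP\in I$. They partition $Y_I$, and every far pair in $Y_I$ lies in one atom. For each atom $A$, choose a largest simplex $C_A\subset A$. Then $C_I=\bigcup_AC_A$ is a simplex of $K$.

Let $U_I(k,\eta)$ be the set of $\mu\in\cM(K)_k$ that are $\eta$-adapted to all members of $I$.

\begin{lemma}\label{Lem:Contract}
Suppose that $\beta>1$, $(|I|+1)\eta\le1-1/\beta$ and $U_I(k,\eta)\ne\emptyset$. Then the inclusion $U_I(k,\eta)\hookrightarrow U_I(k/\beta,\beta\eta)$ is null-homotopic, and its target contains a measure supported on $C_I$.
\end{lemma}

\begin{proof}
We first deform each $\mu\in U_I(k,\eta)$ through measures of total mass at most $1$. Begin by scaling the restriction of $\mu$ to $X\setminus Y_I$ down to zero. This loses mass at most $|I|\eta$. Then treat the atoms $A$ that are not simplices one after another, in a fixed order. Scale the restriction to $A$ down to zero, and then scale up from zero to the uniform measure on $C_A$ with total mass $\mu(A)$. This deformation is continuous in $\mu$ and time.

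The support is always a simplex, because points in different atoms are not far. Point masses stay at most $1/k$, because $\mu(A)\le|C_A|/k$. The mass of a part, or of a set $X\setminus\overline\cP$, never exceeds its initial value.

An atom that is not a simplex contains a far pair, so it lies in a part of positive index and has mass at most $\eta$. Only one atom is depleted at a time. Hence the total mass is always at least $1-(|I|+1)\eta\ge1/\beta$.

Dividing by the total mass gives a homotopy in $U_I(k/\beta,\beta\eta)$. It ends in the set of measures in $U_I(k/\beta,\beta\eta)$ that are supported on $C_I$, and this set is convex.
\end{proof}

\subsection{Construction of the Approximating Module}
Fix $j$ and $\delta$. Choose rational numbers $\beta>1$ and $\eta>0$ with
\begin{equation}\label{Eq:Parameters}
\beta^{2j+4}\le\min(2,1+\delta),\qquad 2(j+3)\eta\le1-1/\beta.
\end{equation}
We treat both parts of \cref{Thm:R3} with one construction. Let $K_0\subset\dots\subset K_L$ be flag complexes on $X$. In this subsection, modules are indexed by pairs $(k,i)$ with $i\in\{0,\dots,L\}$, and we write $H_{k,i}=H_j(\cM(K_i)_k)$.

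\begin{definition}
A \emph{chart} $v$ consists of integers $0\le a_v<b_v\le L+1$ and a splitting $\cP_v$ for $K_{a_v}$. An \emph{atlas} is a finite set of charts such that for each $i$, every $\mu\in|K_i|$ is $\eta$-adapted to some $\cP_v$ with $a_v\le i<b_v$.
\end{definition}

Fix an atlas. For an integer $p\ge0$ and a chart $v$ with $a_v\le i$, put $b=\min(i,b_v)$ and
\[W^p_v(k,i)=\{\mu\in\cM(K_b)_k : \mu\text{ is }\beta^p\eta\text{-adapted to }\cP_v\}\times[a_v,b].\]
If $a_v>i$, let $W^p_v(k,i)=\emptyset$. These compact polyhedra grow as $p$ and $i$ increase and as $k$ decreases. Let $W^p(k,i)$ be their union and $\cN^p_{k,i}$ their nerve.

\begin{lemma}\label{Lem:Telescope}
The projection $W^p(k,i)\to\cM(K_i)_k$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
By the atlas property, $W^p(k,i)$ contains $\cM(K_i)_k\times\{i\}$. Let $(\mu,t)\in W^p_v(k,i)$ and $b=\min(i,b_v)$. Then $\{\mu\}\times[t,b]\subset W^p_v(k,i)$. For each integer $i'$ with $b\le i'<i$, we have $\mu\in|K_{i'}|$, so the atlas property puts $\{\mu\}\times[i',i'+1]$ in $W^p(k,i)$. Increasing $t$ to $i$ is therefore a deformation retraction onto $\cM(K_i)_k\times\{i\}$.
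\end{proof}

Together with \cref{Lem:Nerve}, this gives morphisms $f^p\colon H\to H_j\cN^p$, compatible with increasing $p$.

Let $I$ be a simplex of $\cN^p_{k,i}$, and put $a=\max_{v\in I}a_v$ and $b=\min(i,\min_{v\in I}b_v)$. Then $a\le b$, so each $\cP_v$ with $v\in I$ is a splitting for $K_b$, and
\begin{equation}\label{Eq:Intersection}
W^p_I(k,i)=U_I(k,\beta^p\eta)\times[a,b],
\end{equation}
where $U_I$ is formed in $K_b$. By \eqref{Eq:Parameters}, \cref{Lem:Contract} applies to this set whenever $p\le2j+3$ and $|I|\le j+2$.

We do not know how to decide efficiently whether \eqref{Eq:Intersection} is empty, so we pass to a subcomplex. Let $\cL^p_{k,i}$ consist of the simplices $I\in\cN^p_{k,i}$ with $|I|\le j+2$ for which $U_I(k,\beta^p\eta)$ contains a measure supported on $Y_I$. This is a subcomplex of $\cN^p_{k,i}$, and it grows with the parameters in the same way. By \cref{Lem:Contract},
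\begin{equation}\label{Eq:Sandwich}
\text{the $(j+1)$-skeleton of }\cN^p_{k,i}\text{ is contained in }\cL^{p+1}_{k/\beta,i}\qquad(p\le 2j+3).
\end{equation}
Our approximating module is
\begin{equation}\label{Eq:Module}
M_{k,i}=\im\bigl(H_j\cL^1_{k/\beta,i}\to H_j\cL^{j+3}_{k/\beta,i}\bigr).
\end{equation}

\begin{proposition}\label{Prop:Interleaved}
The module $M$ is a $(1+\delta,1)$-approximation of $H$.
\end{proposition}

\begin{proof}
By \eqref{Eq:Sandwich}, there is a morphism $\phi\colon H\to M$ given by
\[H_{k,i}\xrightarrow{f^0}H_j\cN^0_{k,i}\to H_j\cL^1_{k/\beta,i}\to M_{k,i}.\]
By \cref{Lem:Trivial} and \eqref{Eq:Parameters}, it suffices to show that its kernel and cokernel are $\beta^{j+2}$-trivial. Fix $i$ and omit it from the notation, and let $k'=k/\beta^{j+2}$. Call the passage from $(p,k)$ to $(p+1,k/\beta)$ a \emph{step}. By \eqref{Eq:Intersection} and \cref{Lem:Contract}, \cref{Lem:Nerve} applies to any $j+1$ consecutive steps starting from $p\le j+3$.

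Suppose that $x\in H_k$ and $\phi(x)=0$. Since $\cL^{j+3}\subset\cN^{j+3}$, the image of $x$ in $H_{k/\beta}$ lies in the kernel of $f^{j+3}$. By \cref{Lem:Nerve}(a), it vanishes after $j+1$ steps, that is, in $H_{k'}$.

Now let $y\in H_j\cL^1_{k/\beta}$. Map $y$ to $H_j\cN^1_{k/\beta}$ and take $j+1$ steps. By \cref{Lem:Nerve}(b), the resulting element of $H_j\cN^{j+2}_{k'}$ equals $f^{j+2}(x)$ for some $x\in H_{k'}$. Map both elements to $H_j\cL^{j+3}_{k'/\beta}$ using \eqref{Eq:Sandwich}. This shows that the image of $y$ in $M_{k'}$ is $\phi(x)$.
\end{proof}

\subsection{Exact Scale}
\begin{proof}[Proof of the size bound in \cref{Thm:R3}(i)]
Let $K_0\subset\dots\subset K_L$ be the distinct complexes of $\rips(X)$, with $K_i$ first appearing at scale $r_i$. Then $L\le\binom n2$. For each $i$ and each $\cP\in\mathfrak P(X,r_i)$, take a chart with splitting $\cP$ and interval $[i,i+1]$. By \cref{Lem:Separator}, this is an atlas, and it has $n^{O(1)}$ charts.

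Thus $\cL^1$ and $\cL^{j+3}$ have $n^{O(1)}$ simplices. Each simplex has at most $L+1$ minimal grades of appearance, so the chain modules have size $n^{O(1)}$. By \cref{Lem:Size}, so does $M$. Reindex $M$ by $r\in[r_i,r_{i+1})\mapsto i$, where $r_{L+1}=\infty$, and apply \cref{Lem:Models} and \cref{Prop:Interleaved}.
\end{proof}

\subsection{Linear Size}
\begin{proof}[Proof of the size bound in \cref{Thm:R3}(ii)]
Let $t_i=t_0(1+\eps)^i$, where $2t_1$ is smaller than every non-zero distance in $X$, and choose $L$ with $2t_L\ge\diam X$. Put $\rho_i=\eps t_i/2$ and $r_i=t_i+\rho_i$. Prefixes of a greedy (farthest point) ordering of $X$ give sets $X_0\supset\dots\supset X_L$ such that distinct points of $X_i$ are more than $\rho_i$ apart, and every point of $X$ is within $\rho_i$ of $X_i$. Let $\pi_i\colon X\to X_i$ be a nearest point map, and let
\[K_i=\{\emptyset\ne\sigma\subset X:\diam\pi_i(\sigma)\le2r_i\}.\]
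Then $\rips(X)_{t_i}\subset K_i\subset\rips(X)_{t_{i+1}}$. Assign $K_i$ to the scales in $[t_i,t_{i+1})$, extending constantly at both ends. The resulting filtration is $(1+\eps)$-interleaved with $\rips(X)$ by inclusions, so the same holds for the subdivision bifiltrations. It remains to find an atlas for which $M$ is small.

We use two kinds of charts.
\begin{itemize}
\item \emph{Long charts.} Suppose that a set $P$ is both a simplex and the vertex set of a component of some $K_i$. The indices $i$ with this property form a range $a\le i<b$. Take a chart with the single part $P_0=P$ and interval $[a,b]$.
\item \emph{Short charts.} For $z\in X_i$, let $S_{i,z}$ be the set of points of $X_i$ within $2r_i$ of $z$. Call $(i,z)$ \emph{active} if $|S_{i,z}|\ge2$. For each active pair and each $\cP\in\mathfrak P(S_{i,z},r_i)$, take a chart with splitting $\pi_i^{-1}(\cP)$ and interval $[i,i+1]$.
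\end{itemize}
To see that this is an atlas, let $\mu\in|K_i|$ and choose $z\in\pi_i(\supp\mu)$. If $(i,z)$ is active, apply \cref{Lem:Separator} to the pushforward of $\mu$, which is supported on $S_{i,z}$. Otherwise, $\mu$ is supported on $\pi_i^{-1}(z)$, which is the part of a long chart.

We now count the charts. The components of the $K_i$ form a laminar family, so there are at most $2n$ long charts. By a volume argument, a ball of radius $O(r_i)$ contains $O(\eps^{-3})$ points of $X_i$. So each active pair gives $(2/\eps)^{O(1)}$ short charts.

Suppose that distinct $z,z'\in X_i$ are within $2r_i$, with $z$ later than $z'$ in the greedy order. If $i^*$ is the last index with $z\in X_{i^*}$, then $z'\in S_{i^*,z}$. So there are $O(\eps^{-3}n)$ such pairs $\{z,z'\}$. Each occurs only when $\rho_i<\|z-z'\|\le2r_i$, which holds for $O(\eps^{-1}\log(2/\eps))$ values of $i$. Hence there are $(2/\eps)^{O(1)}n$ charts in all.

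Let $I$ be a simplex of $\cL^p$. The intervals of its charts have a common point, and so do the sets $\overline{\cP_v}$. Suppose first that $I$ contains a short chart coming from $(i,z)$. Then every other chart in $I$ comes from a point of $X_{i'}$ or a component of $K_{i'}$ at distance $O(r_i)$ from $z$, where $|i'-i|\le1$. Components of $K_{i'}$ are unions of fibers of $\pi_{i'}$, so there are $(2/\eps)^{O(1)}$ candidates for these charts. By \eqref{Eq:Intersection}, $I$ has at most two minimal grades.

Suppose instead that all charts of $I$ are long. Their intervals have disjoint interiors, since a point lies in only one component of each $K_i$. So $I$ is a vertex, or an edge determined by its earlier chart. There are $O(n)$ such simplices. Each has one minimal grade, with density coordinate $|Y_I|$.

Thus the chain modules of $\cL^1$ and $\cL^{j+3}$ have size $(2/\eps)^{O(1)}n$. \cref{Lem:Size} and \cref{Prop:Interleaved} complete the proof.
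\end{proof}

\section{Proof of Theorem \ref{Thm:Rd}}\label{Sec:Rd}
Let $X\subset\R^d$, and lift $x\in X$ to $\hat x=(x,\|x\|^2)\in\R^{d+1}$. Call $Q\subset X$ \emph{simple} if it is the set of points whose lifts lie in an intersection of at most $d+2$ closed halfspaces. There are $n^{O(d^2)}$ simple sets. Write $\cK_{k,r}=\cK(\rips(X)_r)_k$, and let $\cK^\circ(X)_{k,r}$ be its full subcomplex on the simple sets. Since $\rips(X)_r$ is a flag complex, so is $\cK^\circ(X)_{k,r}$.

\subsection{Shrinking to Simple Sets}
\begin{lemma}\label{Lem:Shrink}
For each $m$ there is a $\theta=\theta(d,m)>0$ with the following property. Given $A_1,\dots,A_m\in\rips(X)_r$, there are simple sets $Q_1,\dots,Q_m$ such that
\begin{enumerate}
\item $|Q_i\cap A_i|\ge\theta|A_i|$,
\item $Q_i\subset A_i$ if $A_i$ is simple, and
\item $Q_i\cup Q_{i'}\in\rips(X)_r$ whenever $A_i\cup A_{i'}\in\rips(X)_r$, including when $i=i'$.
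\end{enumerate}
\end{lemma}

\begin{proof}
Singletons are simple, so we may assume that $r>0$. Choose $\rho$ slightly larger than $4r^2$, so that for $x,y\in X$, the number $\|x-y\|^2-\rho$ is negative if $\|x-y\|\le2r$ and positive otherwise. This number equals $F(\hat x,\hat y)$ for a function $F$ that is affine in each argument.

First consider two non-empty sets $A,A'$ whose union is a simplex. Apply \cref{Thm:Cutting} to the hyperplanes $F(\cdot,\hat y)=0$, for $y\in A'$. One of the resulting simplices $\Delta$ contains the lifts of a constant fraction of $A$. Let
\[Q=\{x\in X:\hat x\in\Delta\},\qquad Q'=\{y\in X:F(w,\hat y)\le0\text{ for every vertex }w\text{ of }\Delta\}.\]
Both sets are simple, and no point of $Q$ is far from a point of $Q'$. For $y\in A'$, the function $F(\cdot,\hat y)$ is negative somewhere on $\Delta$. If its zero set misses the interior of $\Delta$, then $y\in Q'$. So $Q'$ contains at least half of $A'$.

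Apply this construction successively to each pair $i<i'$ with $A_i\cup A_{i'}\in\rips(X)_r$. Each time, use the current subsets of $A_i$ and $A_{i'}$, and replace them by their intersections with $Q$ and $Q'$. At the end, choose for each $i$ a closed cube of diameter $2r$ containing a constant fraction of what is left of $A_i$. Let $R_i$ be the intersection of this cube with all the simple sets used for $i$, and also with $A_i$ if $A_i$ is simple. The sets $R_i$ satisfy (1)--(3), and each is cut out by a bounded number of closed halfspaces in $\R^{d+1}$.

Relax these halfspaces slightly and intersect them with a large simplex. This gives a full-dimensional polytope that cuts out the same set $R_i$. Triangulating it writes $R_i$ as a union of boundedly many simple sets. Let $Q_i$ be the one containing the most points of $A_i$.
\end{proof}

\subsection{Filling Relative Cycles}
\begin{proof}[Proof of the approximation statement in \cref{Thm:Rd}]
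Fix $r$, and let $\overline C_*(k)$ be the relative simplicial chain complex of $(\cK_{k,r},\cK^\circ(X)_{k,r})$. It has a basis consisting of the simplices with a non-simple vertex.

We claim that a cycle $z\in\overline C_q(k)$ with at most $m$ terms is the boundary of a chain with at most $2(q+1)m$ terms in $\overline C_{q+1}(\theta k)$, where $\theta=\theta(d,(q+1)m)$. Let $E$ be the complex generated by the simplices of $z$. Apply \cref{Lem:Shrink} to its vertices $A$, obtaining sets $Q_A$. The three maps $E\to\cK_{\theta k,r}$ given by
\[A\mapsto A,\qquad A\mapsto A\cap Q_A,\qquad A\mapsto Q_A\]
are simplicial, and consecutive ones are contiguous. The third map has its image in $\cK^\circ(X)$. By (2), all three take simple vertices to simple vertices, so the two prism operators descend to relative chains. Applying their sum to $z$ gives the required chain, up to sign.

We now construct linear maps $h_q\colon\overline C_q(k)\to\overline C_{q+1}(k/\lambda_q)$ such that $\partial h_q+h_{q-1}\partial$ is the inclusion, and the image of each simplex has at most $m_q$ terms. Here $\lambda_q$ and $m_q$ depend only on $d$ and $q$. Start with $h_{-1}=0$, $m_{-1}=0$ and $\lambda_{-1}=1$. For a basis $q$-simplex $\tau$, the chain $\tau-h_{q-1}\partial\tau$ is a cycle in $\overline C_q(k/\lambda_{q-1})$ with at most $1+(q+1)m_{q-1}$ terms. Let $h_q\tau$ be the filling provided by the claim.

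Hence the relative homology modules are $\lambda_{j+1}$-trivial in degrees $j$ and $j+1$. By the long exact sequence of the pair, $H_j\cK^\circ(X)\to H_j\cK$ has $\lambda_{j+1}$-trivial kernel and cokernel. Now apply \cref{Lem:Models,Lem:Trivial}.
\end{proof}

\section{Lower Bounds}\label{Sec:Lower}

\subsection{A Graph with Many Separated Independent Sets}
We use the existence of expander codes \cite{SS}, in the following form. There are constants $D$ and $\alpha>0$ such that for every large even $N$, there is a system of $N/2$ parity checks on $N$ bits with these properties: each check involves at most $D$ bits, each bit occurs in at most $D$ checks, and every word of weight $w\le\alpha N$ violates at least $w$ checks. In particular, there are at least $2^{N/2}$ codewords, and any two are at distance greater than $\alpha N$.

Define a graph $G_0$ as follows. For each bit $i$, take two adjacent vertices $(i,0)$ and $(i,1)$, called literals. For each check, take a clique whose vertices are its satisfying assignments, and join each of them to the literals that it contradicts. Finally, add $3N$ isolated vertices. The vertex set is thus partitioned into $9N/2$ cliques.

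Let $G$ be obtained from $G_0$ by replacing each edge by a path with two interior vertices. Then $G$ has at most $C_0N$ vertices, for a constant $C_0$. Put $a=9N/2+|E(G_0)|$ and $\zeta=\alpha/(2D)$.

Each codeword $w$ gives an independent set $J_w$ of size $a$ in $G$. It consists of the literals and assignments that agree with $w$, all the isolated vertices, and one suitable interior vertex from each path. Call an independent set of $G$ \emph{large} if it has at least $a-\zeta N$ vertices. Two large sets are \emph{linked} if they are equivalent under the relation generated by inclusion of large sets.

\begin{lemma}\label{Lem:Barrier}
For large $N$, if $w\ne w'$ are codewords, then $J_w$ and $J_{w'}$ are not linked.
\end{lemma}

\begin{proof}
To a large set $J$, associate the word $x(J)$ whose $i$th bit is $1$ exactly when $(i,1)\in J$. We first show that $x(J)$ violates at most $D\zeta N$ checks.

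Start from $J\cap V(G_0)$. For each edge of $G_0$ with both ends in $J$, delete an end that is not of the form $(i,1)$. This is possible because those literals are pairwise non-adjacent. The result $J^-$ is independent in $G_0$. Each path has at most one interior vertex in $J$, and has none if both of its ends are in $J$. Therefore
\[|J^-|\ge|J|-|E(G_0)|\ge9N/2-\zeta N,\]
so $J^-$ misses at most $\zeta N$ of the cliques. If $J^-$ meets the clique of a check and the cliques of all of its bits, then $x(J)$ satisfies that check. This proves the bound.

If $J_w$ and $J_{w'}$ were linked, we could pass from one to the other through large sets, adding or deleting one vertex at a time. The word $x(J)$ would go from $w$ to $w'$, changing by at most one bit at a time. At some point it would be at distance $\lfloor\alpha N\rfloor$ from $w$, and would violate at least $\lfloor\alpha N\rfloor>D\zeta N$ checks. This is a contradiction.
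\end{proof}

\subsection{Dimension Four}
\begin{proof}[Proof of \cref{Thm:R4}]
We realize $G$ as a far graph in $\R^4=\R^2\times\R^2$, adapting \cite{bonamy}. Let $n=|V(G)|$ and $\tau=n^{-3}$. To the vertices $v$ of $G_0$, assign distinct unit vectors $p_v\in\R^2$ whose angles are multiples of $1/n$ in $[0,1]$. Assign unit vectors $u_e$ to the edges $e$ of $G_0$ in the same way. Let $R\approx\sqrt3/2$ be the positive solution of
\[R^2+2R\tau\cos(1/n)+\tau^2+(1+\tau)^2/4=1.\]
Place $v\in V(G_0)$ at $(Rp_v,0)$. Place the interior vertex of $e$ adjacent to $v$ at
\[\bigl(-\tau p_v,\ \pm\tfrac12(1+\tau)u_e\bigr),\]
using opposite signs for the two interior vertices of $e$. Let $X$ be the resulting set. For large $n$, the squared distances are as follows.
\begin{itemize}
\item Between vertices of $G_0$, they are less than $1$.
\item Between interior vertices of different edges, they are at most $4\tau^2+(1+\tau)^2\cos^2(1/(2n))<1$.
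\item Between the two interior vertices of one edge, the squared distance is at least $(1+\tau)^2$.
\item Between $v'\in V(G_0)$ and an interior vertex adjacent to $v$, it is $1+2R\tau(\langle p_v,p_{v'}\rangle-\cos(1/n))$. This is at most $1$ if $v'\ne v$, and is $1+\Theta(n^{-5})$ if $v'=v$.
\end{itemize}
Thus, for $1/2\le r\le(1+n^{-6})^2/2$, the simplices of $\rips(X)_r$ are exactly the non-empty independent sets of $G$. By \cref{Lem:Barrier},
\begin{equation}\label{Eq:R4}
\operatorname{rank}\bigl(H_0\srips(X)_{a,1/2}\to H_0\srips(X)_{a-\zeta N,\,(1+n^{-6})^2/2}\bigr)\ge2^{N/2}.
\end{equation}
Let $\delta=\zeta/(2C_0)$. Then $a/(1+\delta)^2\ge a-2\delta n\ge a-\zeta N$, and the theorem follows from \eqref{Eq:Rank}.
\end{proof}

\subsection{Doubling and Arbitrary Metrics}
We now amplify the gap in \cref{Lem:Barrier}.

\begin{lemma}\label{Lem:Amplify}
Let $m\in\{1,3\}$ and $\Lambda\ge1$. For all even $N$ above an absolute constant, there are a flag complex $K$ with at most $(2\Lambda)^{O(1)}N$ vertices and a number $k$ such that
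\[\operatorname{rank}\bigl(H_{m-1}\cM(K)_k\to H_{m-1}\cM(K)_{k/\Lambda}\bigr)\ge2^{N/3}.\]
If $m=3$, the vertex set of $K$ can be partitioned into six simplices.
\end{lemma}

\begin{proof}
Partition $V(G)$ into sets $V_1,\dots,V_m$, each containing at least $N$ of the isolated vertices. If $m=3$, take these sets to be independent: put the non-isolated vertices of $G_0$ in $V_1$, and put the two interior vertices of each path in $V_2$ and $V_3$. By the pigeonhole principle, there is a set $\Omega$ of at least $2^{N/3}$ codewords $w$ for which the numbers $a_i=|J_w\cap V_i|$ do not depend on $w$. Put $\rho_i=a_i/|V_i|\ge1/C_0$ and $\xi=\zeta N/a\ge\zeta/C_0$.

\emph{The complex.}
Let $t=O(\log2\Lambda)$ be the least integer with $(1-\xi)^t\le1/(18\Lambda)$, and let $k=\lceil C_1\Lambda N\rceil$ for a large constant $C_1$. For each $i$, sample $\lceil2k\rho_i^{-t}\rceil$ tuples from $V_i^t$, independently and uniformly, counting repetitions as distinct. With positive probability, the following hold for all $i$ and all $S\subset V_i$:
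\begin{itemize}
\item[(A)] if $|S|=a_i$, then at least $k$ sampled tuples lie in $S^t$;
\item[(B)] if $|S|\le(1-\xi)a_i$, then fewer than $k/(3\Lambda)$ sampled tuples lie in $S^t$.
\end{itemize}
Indeed, the expected counts are at least $2k$ and at most $k/(6\Lambda)$, respectively. By Chernoff's bound, each condition fails with probability at most $e^{-k/(18\Lambda)}$, and there are at most $3\cdot2^{C_0N}$ conditions.

Fix such a sample. Let $T_i$ consist of the sampled tuples from $V_i$ whose entries form an independent set of $G$, and let $Z_i$ be a new set of $k$ points. Let $K$ be the flag complex on $\bigsqcup_i(T_i\sqcup Z_i)$ with the following far pairs: two tuples whose entries together do not form an independent set, and a point of $Z_i$ together with a tuple of $T_i$. The number of vertices is as claimed. If $m=3$, each $T_i$ and each $Z_i$ is a simplex.

\emph{The cycles.}
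Let $\Sigma\cong S^{m-1}$ be the boundary of the cross-polytope with vertices $\pm e_1,\dots,\pm e_m$. Sending $T_i$ to $e_i$ and $Z_i$ to $-e_i$ defines a simplicial map $g\colon K\to\Sigma$. For $w\in\Omega$, let $s_w\colon\Sigma\to|K|$ be the map that is affine on faces, sends $e_i$ to the uniform measure on the tuples of $T_i$ with all entries in $J_w$, and sends $-e_i$ to the uniform measure on $Z_i$. Then $g\circ s_w$ is the identity, and $s_w$ has its image in $\cM(K)_k$ by (A). We show that the classes $(s_w)_*[\Sigma]$ are linearly independent in the homology of $\cM=\cM(K)_{k/\Lambda}$.

Let $b$ be the barycenter of the face $\{e_1,\dots,e_m\}$, and let $F=\cM\cap g^{-1}(b)$. For $\mu\in F$, let $J(\mu)$ be the independent set formed by the entries of the tuples in $\supp\mu$. The support contains at least $k/(3\Lambda)$ tuples from each $T_i$. By (B), $|J(\mu)|>(1-\xi)a$, so $J(\mu)$ is large. If $\mu'\in F$ is close to $\mu$, then $J(\mu)\subset J(\mu')$. Hence the set $F_w$ of $\mu\in F$ with $J(\mu)$ linked to $J_w$ is both open and closed in $F$. These sets are disjoint by \cref{Lem:Barrier}.

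Let $O_w=\cM\setminus(F\setminus F_w)$. Excision and $g$ give a linear functional
\[H_{m-1}(\cM)\to H_{m-1}(\cM,\cM\setminus F_w)\cong H_{m-1}(O_w,O_w\setminus F_w)\to H_{m-1}(\Sigma,\Sigma\setminus b)\cong\F.\]
The image of $s_w$ meets $F$ only at $s_w(b)$, which lies in $F_w$. So this functional is non-zero on $(s_w)_*[\Sigma]$, and vanishes on $(s_{w'})_*[\Sigma]$ for $w'\ne w$. The classes are therefore independent.
\end{proof}

\begin{proof}[Proof of \cref{Thm:Metric}]
Apply \cref{Lem:Amplify} with $\Lambda=\lambda^2$.

For (i), take $m=1$. Let $X$ be the vertex set of $K$, with distance $2$ between far points and distance $1$ between other distinct points. Then $\rips(X)_r=K$ for $1/2\le r<1$.

For (ii), take $m=3$, and let $X'$ be the vertex set of $K$, numbered $1,\dots,n$. If $i$ and $i'$ lie in the same one of the six simplices, let their distance be $|i-i'|/n$. Otherwise, let it be $1+1/n$ if they are far, and $1$ if they are not. This is a metric, since distances between different simplices lie in $[1,1+1/n]$ and non-zero distances within one simplex lie in $[1/n,1]$. The space $X'$ is a union of six sets isometric to subsets of $\R$, so its doubling dimension is bounded. We have $\rips(X')_r=K$ for $1/2\le r<(1+1/n)/2$, and $(1+1/(3n))^2<1+1/n$.

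In both cases, the bound follows from \cref{Lem:Models} and \eqref{Eq:Rank}.
\end{proof}

\section{Computation}\label{Sec:Computation}

\subsection{Problem Specification}
We assume that the coordinates of $X$ and the number $\eps$ are rational, and we regard $d$, $j$ and $\delta$ as fixed. Scales are recorded by their squares. An operation in $\F$ counts as one step. The output is a presentation, that is, a matrix over $\F$ whose rows and columns are labeled by grades.

\subsection{Algorithm and Complexity Analysis}
The subsets of a finite set $S$ cut out by one polynomial inequality of bounded degree can be listed in polynomial time. To do so, add the points of $S$ one at a time, and test each extension of each sign pattern by linear programming in the coefficients of the polynomial. Taking Boolean combinations and checking \cref{Def:Splitting} then lists $\mathfrak P(S,r)$. Both atlases of \cref{Sec:R3} can thus be built in polynomial time. For the second, note that $L$ is polynomial in the input length and $1/\eps$.

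Next, we compute $\cL^p$ for $p\in\{1,j+3\}$. Consider an index $i$ and a set $I$ of at most $j+2$ charts for which the interval $[a,b]$ in \eqref{Eq:Intersection} is non-empty. The far graph of $K_b$ on each atom $A$ of $I$ is bipartite. So a largest simplex $C_A\subset A$ can be found by bipartite matching.

Suppose that $\mu\in U_I(k,\beta^p\eta)$ is supported on $Y_I$. Replacing its restriction to each atom $A$ by the uniform measure of the same mass on $C_A$ keeps it in $U_I(k,\beta^p\eta)$. Hence $I\in\cL^p_{k,i}$ if and only if $1/k$ is at least
\[\min\Bigl\{\max_x\mu(x) : \mu\text{ is a probability measure on }C_I,\ \beta^p\eta\text{-adapted to each }\cP_v,\ v\in I\Bigr\},\]
where the minimum of the empty set is $\infty$. This is a linear program of polynomial size.

We have now computed the minimal grades of all simplices of $\cL^1$ and $\cL^{j+3}$. They generate a grid of polynomial size. Gaussian elimination at each grid point computes the spaces \eqref{Eq:Module} and the maps between them, and a minimal presentation is then obtained by linear algebra on the grid. This completes the proof of \cref{Thm:R3}.

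The simple sets of \cref{Sec:Rd} are listed in the same way. A simplex $\{Q_0,\dots,Q_q\}$ of $\cK^\circ(X)$ has the single minimal grade $\bigl(\min_i|Q_i|,\frac12\diam\bigcup_iQ_i\bigr)$. This completes the proof of \cref{Thm:Rd}.

\begin{proof}[Proof of \cref{Cor:Standard}]
For $d\le3$, take the module $M$ of \cref{Thm:R3}(i). By \eqref{Eq:Module}, both $M$ and $H_j\srips(X)$ vanish for $k>(1+\delta)n$. For all other $k$, we have $k/(1+\delta)\ge k-\delta n$. Composing the $(1+\delta,1)$-interleaving with structure maps therefore gives an interleaving with shift $(k-\delta n,r+\delta)$.

For $d\ge4$, take $X$ and $\delta$ from the proof of \cref{Thm:R4}. Dilate $X$ so that the two scales in \eqref{Eq:R4} differ by at least $2\delta$. Since $2\delta n\le\zeta N$, the map in \eqref{Eq:R4} factors through any module at $d_I$-distance less than $\delta$. Such a module has size at least $2^{N/2}$.
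\end{proof}

\end{document}
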